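\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\def\g{\gamma}\def\G{\Gamma}\def\a{\alpha}\def\e{\epsilon}\def\f{\varphi}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\M{\mathcal M}\def\A{\mathcal A}\def\T{\mathcal T}
\newcommand{\modsym}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Poincar\'e pairing, arbitrary metrics]{The distribution of values of the Poincar\'e pairing without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We fix a closed, non-exact $1$-form on a closed Riemannian manifold with acylindrically hyperbolic fundamental group, and order the free homotopy classes by the length of their shortest geodesics. We prove, for every metric, that the normalized periods have a Gaussian distribution as the bound on the length tends to infinity outside a small exceptional set. For rank one manifolds of nonpositive curvature no exceptional set is needed. An example shows that in general it is.
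\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a closed connected Riemannian manifold and $\G=\pi_1(X)$. A closed real $1$-form $\a$ gives the Poincar\'e pairing
$$\modsym{\g}{\a}=\int_\g\a ,$$
which depends only on the conjugacy class $\{\g\}$. Every non-trivial class contains a shortest closed geodesic. We denote its length by $l(\g)$, and the number of non-trivial classes with $l(\g)\le x$ by $\pi(x)$.

Petridis and Risager \cite{PR} proved that on a compact hyperbolic surface the numbers $\modsym{\g}{\a}/\sqrt{l(\g)}$, ordered by $l(\g)$, are asymptotically Gaussian. This is also known in variable negative curvature, see \cite{La,Sh,CS}. The proofs rest on the trace formula or on the Anosov property of the geodesic flow. In this article we replace all assumptions on the metric by an assumption on $\G$.

An isometric action is acylindrical if for every $D$ there is $N$ such that, given two points at distance at least $N$, at most $N$ group elements move both by at most $D$. A group is \emph{acylindrically hyperbolic} if it has such an action on a Gromov hyperbolic space, with two independent loxodromic elements \cite{Os}. Non-elementary hyperbolic and relatively hyperbolic groups are examples. So are the fundamental groups of closed rank one manifolds of nonpositive curvature and dimension at least two \cite{Si}, and those of closed orientable irreducible $3$-manifolds which are neither Seifert fibred nor Sol manifolds \cite{MO}.

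\begin{theorem}\label{main}
Assume that $\pi_1(X)$ is acylindrically hyperbolic and that $\a$ is not exact. There is $\sigma>0$ with the following property. Let $[\g,\a]=\modsym{\g}{\a}/(\sigma\sqrt{l(\g)})$ and
$$D(x)=\sup_{a<b}\left|\frac{\#\{\{\g\}\mid [\g,\a]\in[a,b],\ l(\g)\le x\}}{\pi(x)}-\frac1{\sqrt{2\pi}}\int_a^be^{-t^2/2}\,dt\right|.$$
Then
\begin{enumerate}
\item $\int_T^{T+1}D(x)\,dx\to0$ as $T\to\infty$;
\item $D(x)\to0$ as $x\to\infty$, provided that $\lim_{\e\downarrow0}\limsup_{x\to\infty}\pi(x+\e)/\pi(x)=1$.
\end{enumerate}
\end{theorem}

The proviso holds whenever there is a prime geodesic theorem $\pi(x)\sim e^{hx}/hx$. Such theorems are due to Ricks \cite{Ri} in rank one, and to Climenhaga, Knieper and War \cite{CKW} for surfaces without conjugate points. (Non-primitive classes are negligible, see Section \ref{count}.) This gives the following.

\begin{corollary}
If $X$ is a closed rank one manifold of nonpositive curvature and dimension at least two, or a closed surface of genus at least two without conjugate points, then $D(x)\to0$.
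\end{corollary}

One would like to drop the proviso in (ii). This is impossible.

\begin{theorem}\label{example}
There are a closed smooth Riemannian manifold whose fundamental group is free of rank two, and a closed non-exact $1$-form on it, for which $D(x)$ does not tend to zero.
\end{theorem}

To prove Theorem \ref{main} we cover almost all of $\G$ by translates of finitely many free monoids, on which the Riemannian length is additive up to a bounded error. The associated Gibbs measures are mixing, but we know no rate, and we have no spectral gap to perturb. Two arguments take its place. A compactness argument shows that the bounded error decouples from the pairing. A study of the maximum of the partial sums shows that the variance grows linearly. The method gives neither a rate of convergence nor a closed formula for $\sigma$.

\begin{remark}
In rank one, Thompson and Wang \cite{TW} proved a Lindeberg-type theorem for H\"older observables and certain measures built by concatenating regular closed geodesics. They do not treat the counting measure. Central limit theorems for the ordering by word length are proved in \cite{CF,GTT}. Cantrell and Pollicott \cite{CP} order a hyperbolic group by a strongly hyperbolic metric, a hypothesis which provides H\"older potentials.
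\end{remark}

\begin{remark}
Several of our tools are adapted from earlier work. Lemmas \ref{overlap} and \ref{cut} are versions of the separation estimates of Mathieu and Sisto \cite{MS}. The insertion of loxodromic elements is the method of Yang \cite{Ya}. For word metrics on acylindrically hyperbolic groups, growth gaps and the growth of conjugacy classes are studied by Ding and Yang \cite{DY}. Our coding is modelled on Cannon's cone types \cite{Ca}, and the count of representatives of a class goes back to Coornaert and Knieper \cite{CK}. Section \ref{variance} borrows from the fluctuation theory of random walks \cite[Ch.~XII]{Fe}.
\end{remark}

\section{The action on a quasi-tree}
We fix a point $o$ in the universal cover $(\tilde X,d)$ and write $|g|=d(o,go)$ and $\f(g)=\modsym{g}{\a}=O(|g|)$. Let $S$ be a finite symmetric generating set, with word metric $d_S$ and length $|g|_S\asymp|g|$. The letter $C$ denotes constants which may change from line to line.

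A \emph{path} is a sequence $(c_i)$ in $\G$ with $c_i^{-1}c_{i+1}\in S$. It is a $\Lambda$-quasi-geodesic if $j-i\le\Lambda(d_S(c_i,c_j)+1)$ for $i\le j$. A minimizing segment of $\tilde X$ whose ends lie within a bounded distance of $go$ and $g'o$ is shadowed by a $\Lambda$-quasi-geodesic from $g$ to $g'$, where $\Lambda$ depends only on the bound.

By \cite{Ba}, $\G$ has a Cayley graph $H$ which is quasi-isometric to a tree and on which the action is acylindrical and non-elementary. Its generating set may be infinite, and we may assume that it contains $S$. We write $d_H$, $|g|_H$, and $(g\cdot g')$ for the Gromov product at $1$. By acylindricity, for each $D$ there is $N(D)$ such that
\begin{equation}\label{acyl}
\#\{p\mid d_H(p,y)\le D,\ d_H(pf,z)\le D\}\le N(D)\qquad\text{if }|f|_H\ge N(D).
\end{equation}
Translating $y$ to $1$, we see that for every $K$ there is $r=r(D,K)$ such that
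\begin{equation}\label{close}
d_S(p,y)<r\ \text{ for all $p$ in \eqref{acyl}, if also }|f|_S\le K,\ d_S(y,z)\le K.
\end{equation}

By \cite{Ke} there are a tree $\T$ and a map $\tau:\G\to\T$, not necessarily equivariant, with $d_\T(\tau p,\tau q)=d_H(p,q)+O(1)$. We write $[p,q]$ for the arc from $\tau p$ to $\tau q$, and measure distances from elements to arcs through $\tau$. A path $c$ from $p$ to $q$ \emph{crosses} each subarc of $[p,q]$. The passage time of $z\in[p,q]$ is the first $i$ with $z\in[p,c_i]$. It is monotone in $z$, and $d_\T(\tau c_i,z)=O(1)$. Thus subarcs with disjoint interiors are crossed by subpaths with no common step.

\begin{lemma}\label{overlap}
For $\e>0$ there is $r$ such that, if two paths with $n$ and $n'$ steps cross the same arc $J$ and are at $d_S$-distance at least $r$ from each other, then $|J|\le\e(n+n')+r$.
\end{lemma}
\begin{proof}
Orient the paths alike. Mark off in $J$ consecutive arcs of a fixed large length $N'$. If both paths cross one of them in at most $N'/\e$ steps, then they come close by \eqref{close}. So for large $r$ we have $(N'/\e)\lfloor|J|/N'\rfloor\le n+n'$.
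\end{proof}

We say that a path $c$ \emph{advances} at $c_t$, with constants $\beta>0$ and $C_0$, if
$$d_H(c_i,c_j)\ge\beta(j-i)-C_0\qquad\text{whenever }i\le t\le j.$$

\begin{lemma}\label{cut}
There is $R=R(\beta,C_0,\Lambda)$ such that, if a path $c$ from $p$ to $q$ advances at $c_t$, then every $\Lambda$-quasi-geodesic $c'$ from $p$ to $q$ passes within $d_S$-distance $R$ of $c_t$. Moreover $c_t$ lies within $R$ of $[p,q]$.
\end{lemma}
\begin{proof}
Take $r$ from Lemma \ref{overlap} for $\e=\beta/(2+2\Lambda)$. Consider the last vertex of $c'$ within $r$ of some $c_i$ with $i\le t$, and the first vertex from there on within $r$ of some $c_j$ with $j\ge t$. If nothing lies between them, then $j-i$ is bounded. Otherwise the part between them is more than $r$ away from $c$ and has at most $\Lambda(j-i)+C$ steps. It crosses a subarc of $[c_i,c_j]$ of length at least $\beta(j-i)-C$. Lemma \ref{overlap} gives $\beta(j-i)\le\frac\beta2(j-i)+C$. So $j-i$ is bounded, and the first claim follows.

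Both halves of $c$ pass near the centre of the tripod $\tau p,\tau c_t,\tau q$. Since $c$ advances, they do so at times $t+O(1)$. This is the second claim.
\end{proof}

\begin{lemma}\label{back}
If $c$ is a $\Lambda$-quasi-geodesic, $0=t_0\le\dots\le t_k=n$ and $\e>0$, then
$$\sum_{i=1}^kd_H(c_{t_{i-1}},c_{t_i})\le d_H(c_0,c_n)+\e n+C_{\e,\Lambda}k .$$
\end{lemma}
\begin{proof}
Reduce the concatenation of the arcs $J_i=[c_{t_{i-1}},c_{t_i}]$ from left to right. An initial part of $J_i$ cancels against what remains of earlier arcs. A cancellation between $J_i$ and one remnant either exhausts the remnant or is the last one at stage $i$. So there are at most $2k$ cancellations. Each concerns an arc $J$ crossed by two subpaths, with $n'$ and $n''$ steps say, and no step of $c$ belongs to two of all these subpaths. After deleting $\Lambda(r+1)$ steps from the later subpath, the two are $r$ apart. Lemma \ref{overlap} therefore gives $|J|\le\frac\e2(n'+n'')+C_{\e,\Lambda}$. The reduction removes the length $2\sum|J|$, and the lemma follows.
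\end{proof}

We fix three independent loxodromic elements $u_1,u_2,u_3$. We then choose $\Delta$ large, $N$ large in terms of $\Delta$, and $m$ so that the elements of $F_0=\{u_1^m,u_2^m,u_3^m\}$ have $|f|_H\ge N$. Let $F\supseteq F_0$ be a finite set of elements with $|f|_H\ge N$. We call $p$ an \emph{$F$-pivot} for $(y,z)$ if, for some $f\in F$, every edge path of $H$ from $y$ to $z$ comes within $\Delta$ of both $p$ and $pf$. This holds if $p,pf$ are within $\Delta-C$ of $[y,z]$, and it implies that they are within $\Delta+C$. By \eqref{acyl},
\begin{equation}\label{density}
\text{only $O_F(1)$ pivots project to any unit subarc of $[y,z]$.}
\end{equation}

\begin{lemma}\label{insert}
For any $g_0,\dots,g_k$ there are $f_i\in F_0$ such that $\g=g_0f_1g_1\cdots f_kg_k$ satisfies $|\g|_H\ge\sum|g_i|_H$, and the elements $p_i=g_0f_1\cdots g_{i-1}$, $1\le i\le k$, are $F_0$-pivots for $(1,\g)$ with $|p_i|_H$ strictly increasing.
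\end{lemma}
\begin{proof}
For $i\ne j$ the products $(u_i^m\cdot u_j^m)$ and $(u_i^{-m}\cdot u_j^{-m})$ are bounded in $m$. So there is $\Delta_1$, independent of $\Delta$ and $m$, such that for given $p,g$ each of the conditions
\begin{equation}\label{schottky}
(p^{-1}\cdot f)\le\Delta_1,\qquad(f^{-1}\cdot g)\le\Delta_1
\end{equation}
fails for at most one $f\in F_0$. Choose $f_i$ inductively to satisfy both for $p=p_i$, $g=g_i$. Then $|p_{i+1}|_H\ge|p_i|_H+|g_i|_H+N-4\Delta_1-C$, where $p_{k+1}=\g$. The arc $[p_i,p_if_i]$, shortened by $2\Delta_1+C$ at both ends, lies in $[1,p_j]$ for all $j>i$. This proves the lemma.
\end{proof}

\section{The Poincar\'e series}
Let $h$ be the abscissa of convergence of $\sum_ge^{-s|g|}$. It is finite, and it is positive because $\G$ contains a free group of rank two.

\begin{lemma}\label{gap}
We have $\sum_ge^{-s|g|}=O((s-h)^{-1})$ as $s\downarrow h$. There is $\kappa>0$ such that the sum over those $g$ with $|g|_H\le3\kappa|g|_S$ converges for some $s<h$.
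\end{lemma}
\begin{proof}
Put $P(s,t)=\sum_ge^{-s|g|-t|g|_H}$ for $h<s\le h+1$ and $0<t\le1$. In Lemma \ref{insert} the tuple $(g_i)$ is determined by $\g$, the $f_i$ and the set of the $p_i$. By \eqref{density},
$$P(s,t)^{k+1}\le C^k\sum_\g\frac{(1+|\g|_H)^k}{k!}e^{-s|\g|-t|\g|_H}\le e\,(C/t)^k\sum_\g e^{-s|\g|}.$$
Letting $k\to\infty$ and then $s\downarrow h$ we get $P(h,t)\le C/t$. The first claim follows, as $|g|_H\le C|g|$.

Let $n(x)$ be the number of $g$ with $x-1<|g|\le x$ and $|g|_H\le\e x$. Along a minimizing segment from $o$ to $go$ choose $\asymp x$ distinct, evenly spaced orbit points. Any $k$ of them give a factorization $g=g_0\cdots g_k$ with $\sum|g_i|\le x+Ck$. By Lemma \ref{back}, $\sum|g_i|_H\le2\e x+C_\e(k+1)$, where we may assume $C_\e\ge1$. Hence
$$n(x)\Big(\frac{x}{Ck}\Big)^ke^{-hx-t(2\e x+C_\e(k+1))}\le(C/t)^{k+1}.$$
Take $t=1/C_\e$ and $k=\lceil\e tx\rceil$. Then $n(x)=O_\e(e^{hx}(C\e)^k)$ with $C$ independent of $\e$. For small $\e$ this is the second claim.
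\end{proof}

We order $S$ and identify each element of $\G$ with its \emph{normal word}, the lexicographically first among the shortest words representing it. Subwords of normal words are normal.

\begin{proposition}\label{coding}
There are $s_0<h$, a finite non-empty set $V$, and subsets $\mathcal E$ and $\mathcal P_v,\A_v,\mathcal Q_v$ $(v\in V)$ of $\G$ with the following properties.
\begin{enumerate}
\item The sum of $e^{-s_0|g|}$ over each of these sets converges.
\item The products $ae_1\cdots e_nb$ with $v\in V$, $a\in\mathcal P_v$, $n\ge0$, $e_i\in\A_v$, $b\in\mathcal Q_v$ list each element of $\G\setminus\mathcal E$ exactly once.
\item Each such concatenation is a normal word, and its path advances at every junction, with uniform constants $\beta,C_0$.
\item The free monoid $\M_v$ on $\A_v$ satisfies $\sum_{w\in\M_v}e^{-s|w|}\asymp(s-h)^{-1}$ as $s\downarrow h$.
\end{enumerate}
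\end{proposition}
\begin{proof}
We may take $\kappa$ rational. By Lemma \ref{back} there is $L$, with $\kappa L$ an integer, such that $\sum|b_i|_H\le|w|_H+\kappa kL/2$ for every geodesic word $w=b_1\cdots b_k$ made of blocks of $L$ letters. Divide an arbitrary word $w$ into such blocks, ignoring a final incomplete one, and put $Z_j=\sum_{i\le j}(|b_i|_H-\kappa L)$ for $0\le j\le k$. Define the integers
$$\delta^-(w)=\max_jZ_j-Z_k,\qquad\delta^+(w)=-\min_jZ_j .$$
A \emph{cut} of a normal word is a splitting $u|y$ such that $L$ divides $|u|_S$ and $\delta^-(u),\delta^+(y)\le L$. Over any string of blocks containing a cut, $Z$ changes by at least $-2L$. So the path advances at the cut, with $\beta=\kappa/2$. By Lemma \ref{cut}, subwords $u,u'$ which meet at a cut satisfy
\begin{equation}\label{add}
|u|+|u'|-C\le|uu'|\le|u|+|u'| .
\end{equation}

Let $g$ be one of the pieces into which the cuts divide a normal word, running from position $j$ to position $j'$. The interpolated function $Z$ meets the levels in $(Z_j+L,Z_{j'}-L)$ only inside the piece. If it crossed a non-integer level in this range just once, there would be a further cut at the start of that step. So each of these levels is crossed downwards. The total descent is at most $\kappa|g|_S$, whence $|g|_H\le2\kappa|g|_S+C$. By Lemma \ref{gap}, the sum of $e^{-s|g|}$ over all pieces converges for some $s<h$.

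The \emph{state} of a cut $u|y$ consists of $\delta^-(u)$ and the set of words $y'$ with $uy'$ normal and $\delta^+(y')=\delta^+(y)$. We claim that there are finitely many states. Fix a large $R$. For each $g$ with $|g|_S\le R$ record the number $|ug|_S-|u|_S$. Record also which of $u$ and the normal word of $ug$ is smaller at their first difference or, if one is a prefix of the other, the overhang. There are finitely many possible records.

Suppose that $u,u'$ precede cuts and have the same record, that $\delta^+(y)\le L$, and that $uy$ is normal but $u'y$ is not. Shortening $y$, we may assume that $u'y$ without its last letter is normal. Then the path $u'y$ advances at $u'$. By Lemma \ref{cut} its normal word consists of the normal word of some $u'g$, with $|g|_S\le R$, followed by a word $z$. As the records agree, the normal word of $ug$ followed by $z$ precedes $uy$. It represents the same element, which is a contradiction. This proves the claim.

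Note that $\delta^+(wy)$ depends only on $w$ and $\delta^+(y)$, and $\delta^-(uw)$ only on $\delta^-(u)$ and $w$, when $u,w$ consist of complete blocks. This gives an exchange property. If $u|y$ and $u'|y'$ have the same state, then $uy'$ is normal, and its cuts and their states are those of $uy$ along $u$ and those of $u'y'$ along $y'$.

Let $V$ be a minimal set of states such that, on dividing normal words only at cuts with state in $V$, the sum over all pieces still converges for some $s<h$. It is not empty, by the definition of $h$. Let $\mathcal E$ consist of the words with no such cut. Let $\mathcal P_v$ be the set of initial pieces ending in state $v$, $\A_v$ the set of pieces from $v$ to $v$, and $\mathcal Q_v$ the set of final pieces starting in $v$. Then (i) holds, and by the exchange property $\A_v$ generates a free monoid $\M_v\subset\G$.

The series in (iv) converges for $s>h$. It diverges for $s<h$, since otherwise \eqref{add} would allow us to remove $v$ from $V$. By \eqref{add} and Fekete's lemma, $\sum_{w\in\A_v^n}e^{-s|w|}\asymp e^{np(s)}$ uniformly for $s$ near $h$, with $p$ finite, convex and strictly decreasing. So $p(h)=0$, and (iv) follows.

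Finally, no piece joins two different states $v,v'\in V$. Otherwise we could insert $\M_v$ and $\M_{v'}$ at its ends and obtain $\sum_ge^{-s|g|}\gg(s-h)^{-2}$, contrary to Lemma \ref{gap}. Now (ii) and (iii) follow from the exchange property.
\end{proof}

\section{The Gibbs measure}\label{gibbs}
We fix $v$ and omit it from the notation. Following Patterson's construction, choose a sequence $s\downarrow h$ along which
\begin{equation}\label{mu}
\mu[w]=\lim\ \sum_{u,u'\in\M}e^{-s|uwu'|}\Big/\sum_{u,u'\in\M}e^{-s|uu'|}
\end{equation}
exists for all $w\in\M$. By \eqref{add}, $\mu[w]\asymp e^{-h|w|}$. The terms with $u=1$ or $u'=1$ are negligible, so dominated convergence gives $\sum_{e\in\A}\mu[ew]=\sum_{e\in\A}\mu[we]=\mu[w]$. Hence the $\mu[w]$ are the cylinder probabilities of a stationary sequence $(e_i)_{i\in\mathbb Z}$ in $\A$. The variable $|e_1|$ has an exponential moment, and
\begin{equation}\label{qb}
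C^{-1}\P(A)\P(B)\le\P(A\cap B)\le C\,\P(A)\P(B)
\end{equation}
if $A$ depends on $(e_i)_{i\le0}$ and $B$ on $(e_i)_{i>0}$. For a tail event $B$, \eqref{qb} holds for all cylinders $A$, hence for the complement of $B$. So the tail is trivial and the sequence is mixing. By Kingman's theorem $|e_1\cdots e_n|/n$ and $|e_{1-n}\cdots e_0|/n$ tend almost surely to a constant $\lambda>0$.

Consider the Markov chain $W_n$ on $\M$ which moves from $w$ to $ew$ with probability $\mu[ew]/2\mu[w]$ and to $we$ with probability $\mu[we]/2\mu[w]$. Started at $1$, it uncovers $(e_i)$ to the left or to the right according to a fair coin, and $\P(W_n=w)=\mu[w]$ for $w\in\A^n$. By \eqref{add}, $|W_n|$ visits each unit interval a bounded number of times. Its steps have uniformly exponential tails. So its overshoot at the first passage over any level above $|W_0|$ has uniformly exponential tails too. Counting the expected visits to $[x-A,x]$, for a large constant $A$, we find
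\begin{equation}\label{growth}
\#\{w\in\M\mid x-A\le|w|\le x\}\asymp e^{hx},\qquad\#\{g\in\G\mid|g|\le x\}\asymp e^{hx}.
\end{equation}
The second estimate follows from the first and Proposition \ref{coding}, since $a\M b$ contributes $O(e^{h(x-|a|-|b|)})$.

``Almost all'' will mean all but $o(e^{hx})$. The cylinders with $|w|=x+O(1)$ have measure $\asymp e^{-hx}$ and bounded overlap. So a property which, with probability tending to one, holds for all products $e_1\cdots e_n$ of length $x+O(1)$ holds for almost all $w\in\M$ of that length. We call this the \emph{transfer principle}.

A limit law cannot be transferred in this way, and needs a finer comparison. Let $f:\M\times\R\to\R$ be bounded and supported in a strip $\big||w|-x\big|\le C$. Define the pseudo-metric
\begin{multline*}
\varrho((w,x),(w',x'))=\sup_{u,u'\in\M,\ t\in\R}\Big(\big|f(uwu',x+t)-f(uw'u',x'+t)\big|\\+\big|(|uwu'|-x)-(|uw'u'|-x')\big|\Big).
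\end{multline*}
It does not increase under a common shift of $x,x'$, or a common multiplication of $w,w'$ on either side. We call $f$ \emph{almost periodic} if every strip is totally bounded for $\varrho$. Put
$$\Phi(w,x)=\E_w\sum_{n\ge0}\frac{e^{-hx}f(W_n,x)}{\mu[W_n]},\qquad\text{so that}\qquad\Phi(1,x)=e^{-hx}\sum_{w\in\M}f(w,x).$$
The sum over $n$ has boundedly many non-zero terms, and they are bounded.

\begin{proposition}\label{liouville}
If $f$ is almost periodic, then $\Phi(w,x)-\Phi(1,x)\to0$ uniformly as $x-|w|\to\infty$.
\end{proposition}
\begin{proof}
We have
$$\Phi(w,x)=\frac{e^{-hx}}{\mu[w]}\sum_{i,j\ge0}2^{-i-j}\binom{i+j}{i}\sum_{u\in\A^i,\,u'\in\A^j}f(uwu',x).$$
By \eqref{mu}, $\log(e^{hx}\mu[w])$ is Lipschitz for $\varrho$. Hence so is $\Phi$.

Call $x-|w|$ the depth of $w$. Let $\Omega$ be the upper limit of $|\Phi(w,x)-\Phi(w',x)|$ as both depths tend to infinity. We must show that $\Omega=0$. Suppose not, and choose $\e$ so that $\Phi$ varies by at most $\Omega/2$ over $\varrho$-distances up to $2\e$. Choose $A$ so that overshoots exceed $A$ with probability at most $1/4$.

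Consider first the pairs with $\big||w|-|w'|\big|\le A$. By total boundedness there is a finite set of such pairs $(y,y')$ with the following property: for every pair $(w,w')$, one of them satisfies
$$\varrho((w,|w|),(y,|y|))\le\e,\qquad\varrho((w',|w|),(y',|y|))\le\e .$$
Then $(wy',x)$ and $(yw',x)$ are both within $\e$ of $(yy',x-|w|+|y|)$. So
$$|\Phi(wy',x)-\Phi(yw',x)|\le\Omega/2 .$$
Run independent chains from $w$ and $w'$, for as many steps as $y'$ and $y$ have factors. They arrive at $wy'$ and $yw'$ with probability at least some $c>0$ depending only on the finite set. The depths still tend to infinity in probability, and the terms of $\Phi$ collected on the way have expectation $o(1)$. Therefore
\begin{equation}\label{doeblin}
|\Phi(w,x)-\Phi(w',x)|\le(1-c/2)\Omega+o(1).
\end{equation}

Now let $w,w'$ be arbitrary, with depths greater than $R$. Stop each chain when its depth is first at most $R$. For large $R$ this preserves the expectation of $\Phi$. With probability at least $1/2$ the stopped pair is of the kind in \eqref{doeblin}, and its depths tend to infinity in probability as $R\to\infty$. So $\Omega\le(1-c/4)\Omega$, a contradiction.
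\end{proof}

\section{Calculating the variance}\label{variance}
Put $\xi_i=\f(e_i)$, and define the two-sided walk $Y_n$ by $Y_0=0$ and $Y_n-Y_{n-1}=\xi_n$. We quote two theorems. By Bradley \cite{Br}, a mixing stationary sequence satisfying \eqref{qb} is $\psi$-mixing: the constant in \eqref{qb} may be taken arbitrarily close to $1$ if $A$ and $B$ are separated by a long enough gap. In particular it is $\rho$-mixing. By Ibragimov \cite{Ib}, if a centred stationary $\rho$-mixing sequence has a finite third moment and $b_n^2=\E Y_n^2\to\infty$, then $b_n^2/n$ is slowly varying and $(Y_{\lfloor nt\rfloor}/b_n)_t$ converges in law to Brownian motion. We must remove the slowly varying factor. We write $\mathcal N$ for a standard Gaussian variable.

\begin{proposition}\label{linear}
If $\E\xi_1=0$ and $\f$ does not vanish identically on $\A$, then $b_n^2/n$ has a finite positive limit.
\end{proposition}
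\begin{proof}
Suppose that $b_n$ is bounded along a subsequence. Take weak $L^2$ limits $g_\pm$ of $Y_{\pm n}$ along it. By mixing, both solve $\xi_1=g-g\circ\text{shift}$, so $g_+=g_-$ by ergodicity. This function depends only on the future and also only on the past, so it is constant by \eqref{qb}. Then $\xi_1=0$, which is excluded. Hence $b_n\to\infty$ and Ibragimov's theorem applies.

Let $T$ be independent of the walk, with $\P(T\ge j)=(1-1/n)^j$. Put
$$M_j=\max_{0\le i\le j}Y_i,\qquad M=M_T,\qquad M^{(k)}=\max_{0\le i\le T}(Y_{k+i}-Y_k),\qquad q(y)=\P(M\le y).$$
Let $\overline q(y)$ and $\underline q(y)$ be the essential supremum and infimum of $\P(M\le y\mid(e_i)_{i\le0})$. By \eqref{qb}, $\overline q\le Cq$. Stopping at the first passage over $2y$, and using \eqref{qb} and Chebyshev's inequality, we get $\P(M_j>2y)\le2\P(Y_j>y)$ for $y\ge Cb_j$. So $\E M^2=O(b_n^2)$, and the invariance principle gives
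\begin{equation}\label{EM}
\E M\sim b_n/\sqrt2 .
\end{equation}

For $y>0$, stop the walk each time it has risen by more than $y$ since the previous stop. Given that $k$ stops occur by time $T$, another occurs by time $T$ with probability at least $1-\overline q(y)$. So $\P(M>ky)\ge(1-\overline q(y))^k$ for $k\ge1$. This yields $\E M\ge y(1/\overline q(y)-1)$ and $q(ky)\le k\overline q(y)$. Hence
\begin{equation}\label{ladder}
\overline q(y)\ge\frac{y}{\E M+y},\qquad q(y+u)\le C(1+u)q(y)\qquad(y\ge1,\ u\ge0).
\end{equation}

Fix a small $\e>0$. Choose a gap $k$ for which \eqref{qb} holds with the constant $1+\e$, and then a large $K$. Given $T\ge k$, the variable $T-k$ has the law of $T$. So for $y\ge1$,
$$\overline q(y)\le\frac kn+(1+\e)q(y+K)+C\,\E\big[q(y+|Y_k|);|Y_k|>K\big]\le\frac kn+(1+2\e)q(y+K).$$
On the other hand $M\le M_k+M^{(k)}$ gives
$$\underline q(y+K)\ge\big(1-\e-C\,\P(M_k>K)\big)q(y)\ge(1-2\e)q(y).$$
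Since $\E M\to\infty$ and $\E M=o(n)$, these bounds and \eqref{ladder} imply
\begin{equation}\label{lower}
\liminf_{n\to\infty}\ \underline q(y+2K)\,\E M\ge(1-4\e)y\qquad(y\ge1).
\end{equation}

Put $R_m=M_m-Y_m$. Then $M_{m+T}=Y_m+M^{(m)}+(R_m-M^{(m)})^+$. Also $\E M\ge(1-1/n)^m\,\E M_{m+T}$, with equality for $m=1$. Since $\E Y_m=0$ and $\E M^{(m)}=\E M$, we obtain
\begin{equation}\label{lindley}
\big((1-1/n)^{-m}-1\big)\E M\ge\int_0^\infty\P(R_m>y,\ M^{(m)}\le y)\,dy,
\end{equation}
again with equality for $m=1$. The integrand is at least $\P(R_m>y)\underline q(y)$. Multiply by $\E M$ and let $n\to\infty$. By \eqref{EM}, \eqref{lower} and Fatou's lemma,
$$\frac m2\liminf_{n\to\infty}\frac{b_n^2}{n}\ge(1-4\e)\int_{2K+1}^\infty(y-2K)\,\P(R_m>y)\,dy .$$
As $R_m/b_m$ tends in law to $|\mathcal N|$, the right side is at least $(1-5\e)b_m^2/2$ for all large $m$. Since $\e$ is arbitrary, $b_n^2/n$ has a limit in $(0,\infty]$.

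It remains to bound it. The equality in \eqref{lindley} for $m=1$, with \eqref{qb} and \eqref{ladder}, gives $q(1)\gg b_n/n$. The same bound holds for the walk $(Y_{-j})$. Let $T'$ be an independent copy of $T$. By stationarity, the probability that $Y$ first attains its maximum over $[-T',T]$ at time $0$ is
$$n^{-2}\sum_{j\ge0}(1-1/n)^j=1/n .$$
As $\f$ takes both signs on $\A$, there is a word in $\M$ whose largest partial sum exceeds both the initial and the final one by more than $1$. Place it with its first peak at time $0$, and require that the walks leaving its two ends rise by at most $1$ within $[-T',T]$. By \eqref{qb} this event has probability $\gg(b_n/n)^2$. Hence $b_n^2=O(n)$.
\end{proof}

We restore the index $v$. Put $m_v=\E\xi_1/\lambda$ and, if $m_v=0$, put $\sigma_v^2=\lim b_n^2/(\lambda n)$.

\begin{proposition}\label{glue}
All $m_v$ vanish, and all $\sigma_v$ are equal to one number $\sigma>0$.
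\end{proposition}
\begin{proof}
For each $\g$ choose a minimizing segment from $o$ to $\g o$. Let $\Psi_\g(t)$ be the integral of $\a$ over its initial part of length $\min(t,|\g|)$. This is a Lipschitz function. If some path from $1$ to $\g$ advances at $u$, then $\Psi_\g(|u|)=\f(u)+O(1)$ by Lemma \ref{cut}. Among the first $n$ factors $e_i$ the longest has length $O(\log n)$ with high probability. We now use the ergodic theorem, the invariance principle and the transfer principle. They show that for almost every $\g$ with $|\g|=x+O(1)$ there is $v$ such that the following hold on \emph{both} halves $I$ of $[0,x]$.

(a) The increment of $\Psi_\g$ over $I$ is $m_vx/2+o(x)$.

(b) If all $m_v$ vanish, the sum of the squared increments of $\Psi_\g$ over $k$ equal parts of $I$ is $\sigma_v^2x/2+o(x)$. Here $k=k(x)$ tends to infinity sufficiently slowly.

(c) If $\f$ vanishes on every $\A_v$, then $|\Psi_\g-\f(a)|\le C$ on nine tenths of $I$, where $a\in\mathcal P_v$ is the initial piece of $\g$.

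Fix $g\in\G$, $v,v'\in V$ and a sign. For $w\in\M_v$ and $w'\in\M_{v'}^{\pm1}$, with lengths in $[x/2-A,x/2]$, form $\g=wf_1gf_2w'$ as in Lemma \ref{insert}, and let $c$ be the concatenated path. Since $|\g|_H\ge|w|_H+|w'|_H$, the points $\tau1$ and $\tau\g$ are separated by a ball of radius $O_g(1)$ about $\tau w$. The paths $w$ and $w'$ advance at their ends. So, apart from $O_g(1)$ vertices, they stay in the branches of $\tau1$ and $\tau\g$ outside this ball. Thus $d_H(c_i,c_j)=d_H(c_i,w)+d_H(w,c_j)+O_g(1)$ for vertices on opposite sides of $w$. It follows that $c$ advances at the ends and junctions of $w$ and $w'$, with constants $\beta$ and $O_g(1)$. At all but $O_g(1)$ of them it advances with constants $\beta/2$ and $C_0$, which do not depend on $g$.

By Lemma \ref{cut}, $|\g|=x+O_g(1)$, and $wo$ is within $O_g(1)$ of the midpoint of the chosen segment. So each $\g$ comes from $O_g(1)$ of the $\asymp e^{hx}$ pairs $(w,w')$. Almost all pairs therefore give an element satisfying (a)--(c). But $\Psi_\g$ follows the partial sums of $w$ on the first half and those of $w'$ on the second.

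With $v'=v$ and the negative sign, (a) gives $m_v=-m_v$. With the positive sign, (b) then gives $\sigma_v=\sigma_{v'}$. Suppose that this common value is zero. By Proposition \ref{linear}, $\f$ vanishes on every $\A_v$. For almost all pairs, $\Psi_\g$ is then within $C$ of $0$ on nine tenths of the first half, and within $C$ of $\f(f_1gf_2)$ on nine tenths of the second, with $C$ independent of $g$. By (c) the homomorphism $\f$ is bounded. So it is zero, and $\a$ is exact.
\end{proof}

\begin{corollary}\label{clt}
Let $f$ be almost periodic on $\M_v\times\R$, and let $\psi$ be bounded and Lipschitz with $\E\psi(\sigma\mathcal N)=0$. Then
$$\sum_{w\in\M_v}f(w,x)\,\psi(\f(w)/\sqrt x)=o(e^{hx}).$$
\end{corollary}
\begin{proof}
The sum equals $\E_1\sum_nf(W_n,x)\psi(\f(W_n)/\sqrt x)/\mu[W_n]$. Let $\vartheta$ be the first $n$ with $|W_n|\ge x-x^{1/3}$. In the non-zero terms $n\ge\vartheta$ and, by \eqref{add}, $\f(W_n)=\f(W_\vartheta)+O(x^{1/3})$. So $e^{-hx}$ times the sum is
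$$\E\big[\psi(\f(W_\vartheta)/\sqrt x)\,\Phi(W_\vartheta,x)\big]+o(1)=\Phi(1,x)\,\E\psi(\f(W_\vartheta)/\sqrt x)+o(1),$$
by Proposition \ref{liouville} and the overshoot bound. Now $\f(W_\vartheta)=Y_j-Y_{-i}$, where $i/x$ and $j/x$ tend to $1/(2\lambda)$ in probability. By stationarity and the invariance principle, $\f(W_\vartheta)/\sqrt x$ tends in law to $\sigma\mathcal N$.
\end{proof}

\section{Counting the closed geodesics}\label{count}
For $\g\ne1$ let $c_\g\subset\tilde X$ be a $\g$-invariant lift of a shortest closed geodesic in $\{\g\}$. Its points are displaced by exactly $l(\g)=\min_pd(p,\g p)$, so its subarcs of length $l(\g)$ are minimizing. Put $l_H(\g)=\lim|\g^n|_H/n=O(l(\g))$. We call a set of classes \emph{thin} if it has $O(e^{sx})$ members with $l(\g)\le x$, for some $s<h$.

There is $c_1>0$ such that
\begin{equation}\label{lox}
l_H(\g)\ge c_1l(\g)
\end{equation}
outside a thin set. Indeed, conjugate so that $c_\g$ passes near $o$, and halve a period to write $\g=uu'$ with $|u|,|u'|=l(\g)/2+O(1)$. By Lemma \ref{gap} and \eqref{growth}, outside a thin set we have $|u|_H,|u'|_H\gg l(\g)$. By Lemma \ref{back}, applied to $uu'$ and $u'u$, consecutive arcs of $\cdots uu'uu'\cdots$ overlap in $\T$ by $o(l(\g))$. This gives \eqref{lox}.

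Take $F=\{f\mid|f|_H\ge N,\ |f|_S\le K\}$, with $K$ large in terms of $c_1$, $N$ and $F_0$. From now on pivots are $F$-pivots. Let $\nu(g)$ be the number of pivots for $(1,g)$, and put
$$\mathcal R=\{\g\mid1\text{ is a pivot for }(\g^{-1},\g)\},\qquad G(\g)=\{p\mid p^{-1}\g p\in\mathcal R\}.$$
Let $n(\g)$ be the number of $\langle\g\rangle$-orbits in $G(\g)$. For $\g\in\mathcal R$ we have $(\g^{-1}\cdot\g)\le\Delta$, and so $l_H(\g)=|\g|_H+O(1)$.

\begin{lemma}\label{pivots}
On each $\M_v$ we have $\nu(ww')=\nu(w)+\nu(w')+O(1)$. If $l_H(\g)$ is large enough, then:
\begin{enumerate}
\item $n(\g)=O(l(\g))$, and $n(\g)\gg l(\g)$ if \eqref{lox} holds;
\item for $\e>0$ there is $r=r(\e)$ such that $d(po,c_\g)\le r$ for all $p\in G(\g)$ outside at most $\e l(\g)$ orbits;
\item $n(\g)=\nu(\g)+O(1)$ if $\g\in\mathcal R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points $\tau\g^{\pm j}$ tend to the ends of a line $\mathcal L\subset\T$. Up to $O(1)$, $\g$ preserves the distance to $\mathcal L$ and shifts the projection to $\mathcal L$ by $l_H(\g)$. So the elements of $G(\g)$ lie near $\mathcal L$, and they are exactly the elements which are pivots for $(\g^{-j},\g^j)$ for all large $j$. The upper bound in (i) follows from \eqref{density}.

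Shadow $c_\g$ by a $\g$-invariant path with $O(l(\g))$ steps per period. It crosses $\mathcal L$, and in what follows we average over many periods. Divide $\mathcal L$ into arcs of length $2N$. If \eqref{lox} holds, at least half of them are crossed in at most $K$ steps, and the first vertex of such a crossing is a pivot. This proves (i).

For a pivot $p$, with its $f\in F$, consider the arc of $\mathcal L$ between the projections of $p$ and $pf$. These arcs have bounded overlap, by \eqref{density}. So all but $\e l(\g)$ of them per period are crossed in at most $C/\e$ steps, and \eqref{close} gives (ii).

Suppose that $y'$ is within a bounded distance of $[y,z]$. Outside a bounded $H$-neighbourhood of $y'$, the pivots for $(y,z)$ are the disjoint union of those for $(y,y')$ and those for $(y',z)$. Inside it there are $O(1)$ of each. This applies to junctions in $\M_v$, by Lemma \ref{cut}, and to the powers of $\g\in\mathcal R$. The remaining claims follow.
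\end{proof}

We recall some standard facts on acylindrical actions, see \cite{Bo,Os}. The positive values of $l_H$ are bounded below. If $l_H(\g)>0$, the centralizer $Z(\g)$ is an extension of $\mathbb Z$ by a finite group, consisting of its elements of finite order. These move the points near $\mathcal L$ by a bounded amount. By \eqref{acyl} their number is bounded, and for $\g\in\mathcal R$ with $l_H(\g)$ large they lie in a fixed finite set $E$. For any $\g$ let $z(\g)$ be the number of elements of finite order in $E$ which commute with $\g$.

Call $\{\g\}$ \emph{good} if $l(\g)$ is large, \eqref{lox} holds, and $\g$ maps to a generator of the quotient $\mathbb Z$. The other classes form a thin set. Indeed, suppose that only the last condition fails, and let $\g_0\in Z(\g)$ map to a generator. It permutes the orbits in $G(\g)$. By Lemma \ref{pivots}(i),(ii) there is $p$ with both $po$ and $\g_0po$ within a bounded distance of $c_\g$. Multiplying $\g_0$ by a power of $\g$ we get a loxodromic $\g_1$ with $|p^{-1}\g_1p|\le l(\g)/2+C$. For $l(\g)\le x$ there are $O(e^{hx/2})$ choices of $p^{-1}\g_1p$, and $O(x)$ choices of $p^{-1}\g p$ in its centralizer.

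If $\g\in\mathcal R$ has a good class, that class has exactly $n(\g)/z(\g)$ elements in $\mathcal R$. We deduce that
\begin{equation}\label{order}
\pi(x)\asymp e^{hx}/x .
\end{equation}
For the upper bound, a good class has $\gg l(\g)$ elements of length at most $l(\g)+C$, by Lemma \ref{pivots}, and we apply \eqref{growth}. For the lower bound, let $|g|_H$ be large and choose $f\in F_0$ satisfying \eqref{schottky} with $p=g$. Then $fg\in\mathcal R$. This gives $\gg e^{hx}$ elements of $\mathcal R$ of length at most $x$ with $l_H$ large, and each class contains $O(x)$ of them.

Let $B\subset\tilde X$ be a closed ball about $o$, and put $l_B(\g)=\min_{p\in B}d(p,\g p)=|\g|+O_B(1)$.

\begin{lemma}\label{ap}
For $a\in\mathcal P_v$, $b\in\mathcal Q_v$ and $\chi\in C_c(\R)$, the function
$$f_{a,b}(w,x)=z(awb)\,1_{\mathcal R}(awb)\,\chi(l_B(awb)-x)$$
is almost periodic on $\M_v\times\R$.
\end{lemma}
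\begin{proof}
We may disregard finitely many $w$. Let $\g=auwu'b$ with $u,u'\in\M_v$. No bound below depends on $u,w,u'$.

By Lemma \ref{cut} there is a closed ball $B'$ such that, for $p,q\in B$, a minimizing segment from $p$ to $\g q$ meets $auB'$ and $auwB'$. For long $w$ it does so in this order, by \eqref{add}. Thus
$$d(p,\g q)=\min_{p',q'\in B'}\big(d(p,aup')+d(p',wq')+d(q',u'bq)\big).$$
The same formula holds with $a,b$ omitted. So $l_B(\g)-x$ and $|uwu'|-x$ are $1$-Lipschitz functions of $d(\cdot,w\,\cdot)-x\in C(B'\times B')$. By the Arzel\`a--Ascoli theorem these kernels form a totally bounded set as $(w,x)$ ranges over a strip.

It remains to show that the other two factors depend on $w$ only through finitely many data. The path of $\g$ advances at $a$. So after a bounded number $n_0$ of steps it stays outside the $H$-balls of radius $\Delta$ about the points of $F\cup\{1\}$. The same holds for the inverse word. Hence $1_{\mathcal R}(\g)$ depends only on the first and last $n_0$ letters of $\g$.

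If $t\in E$ commutes with $\g$, the translate by $t$ of the path of $\g$ is a geodesic from $t$ to $\g t$. By Lemma \ref{cut} it passes near each junction, and it does so at the same time up to $O(1)$. So $t_1=(au)^{-1}t(au)$ and $t_2=(u'b)t(u'b)^{-1}$ lie in a fixed finite set $E'$. Commutation means that $t_1w=wt_2$. Hence $z(\g)$ depends on $w$ only through $\{(t_1,t_2)\in E'\times E'\mid t_1w=wt_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi\in C_c(\R)$, and let $\psi$ be as in Corollary \ref{clt}. We claim that
\begin{equation}\label{smooth}
\Sigma(x)=x\sum_{\{\g\}}\chi(l(\g)-x)\,\psi(\f(\g)/\sqrt x)=o(e^{hx}).
\end{equation}
We discard the thin set and replace each good class by its elements in $\mathcal R$, with weights $z(\g)/n(\g)$. Give $B$ the radius $r(\e)$ of Lemma \ref{pivots}(ii). Then $l_B\ge l$, with equality on all but a proportion $O(\e)$ of these elements in each class. By \eqref{order},
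$$\Sigma(x)=\sum_{\g\in\mathcal R,\ \{\g\}\text{ good}}\frac{x\,z(\g)}{n(\g)}\,\chi(l_B(\g)-x)\,\psi(\f(\g)/\sqrt x)+O(\e e^{hx})+o(e^{hx}).$$

Only elements with $|\g|=x+O_B(1)$ occur here. Classes with $l(\g)\le x/2$ are negligible, so we may replace $x/n(\g)$ by $\min(x/n(\g),C)$. We may then drop the condition that the class is good. Indeed, elements with $|\g|_H$ bounded are negligible by Lemma \ref{gap}, and each class of the thin set has $O(x)$ of the others.

By Lemma \ref{pivots}, Kingman's theorem and the transfer principle, $\min(x/n(\g),C)$ tends to a constant $\theta_v$ for almost all the $\g\in a\M_vb$ in the sum. Hence these $\g$ contribute
$$\theta_v\sum_{w\in\M_v}f_{a,b}(w,x)\,\psi(\f(w)/\sqrt x)+o(e^{hx})=o(e^{hx}),$$
by Lemma \ref{ap} and Corollary \ref{clt}. Their contribution is also $O_B(e^{h(x-|a|-|b|)})$, and $\mathcal E$ is negligible. We sum over $v,a,b$ by dominated convergence and let $\e\to0$. This proves \eqref{smooth}.

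Now fix $\e\in(0,1)$. Let $\chi$ be continuous and decreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\e,\infty)$. By \eqref{order}, classes with $l(\g)\le x-R$ form an arbitrarily small proportion when $R$ is large. So \eqref{smooth} shows that $[\g,\a]$ tends in law to $\mathcal N$ when the classes are weighted by $\chi(l(\g)-x)$. The convergence is uniform over intervals, as the limit has no atoms. Comparing these weights with the sharp cut-off gives
$$D(x)\le\frac{\pi(x+\e)-\pi(x)}{\pi(x)}+o(1).$$
This implies (ii). It implies (i) because $\int_T^{T+1}(\pi(x+\e)-\pi(x))\,dx\le\e\,\pi(T+2)=O(\e\,\pi(T))$.
\end{proof}

\section{An example}
We now prove Theorem \ref{example}. The lengths will cluster at the integers, and the position of a length within its cluster will reveal the size of the pairing.

Let $\G$ be free of rank two, and let $\mathcal G$ be the graph with one vertex and two loops of length $1$. A horseshoe with four branches gives a diffeomorphism of $S^2$ with an invariant Cantor set on which it acts as the shift on reduced bi-infinite words. Let $\mathcal K$ be the suspension of this set in the mapping torus, $t$ the time coordinate, and $Z$ the suspension vector field. On a small compact neighbourhood $U$ of $\mathcal K$ there is a map $\rho:U\to\mathcal G$ which takes the orbit of a word to the path that the word spells. Locally $\rho$ is a unit speed geodesic composed with $t$.

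Let $X_0=(S^1\times S^6)\#(S^1\times S^6)$, so that $\pi_1(X_0)=\G$. By general position we embed $U$ in $X_0$ in the homotopy class of $U\to\mathcal G\subset X_0$. We pull back $t$ and $\rho$, and lift $Z$, to a tubular neighbourhood $U'$. After shrinking $U'$, the homotopy extension property lets us extend $\rho$ to a Lipschitz map $X_0\to\mathcal G$ inducing the identity on $\G$.

Choose open sets $\mathcal K\subset U_0\Subset U_1\Subset U'$. Start with a metric for which, on $U'$, $Z$ is a unit vector orthogonal to $\ker dt$. Multiply it by a smooth factor which is at least $1$, equals $1$ on $\mathcal K$, and is so large outside $U_0$ that $\rho$ is locally $\frac12$-Lipschitz there. For the resulting metric $g_0$ the map $\rho$ is $1$-Lipschitz, $|\nabla t|\le1$ on $U'$, and $\nabla t=Z$ on $\mathcal K$.

Let $\a$ be a small closed non-exact form on $X_0$. Choose a smooth $\omega:X_0\to[\frac12,2]$ equal to $1+\a(\nabla t)$ on $U_1$. Let $(S^2,g_1)$ be the round sphere of diameter $1$, on which both generators of $\G$ act antipodally. We take
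$$X=\G\backslash(\tilde X_0\times S^2),\qquad\text{with the metric }g_0+\omega^{-1}g_1,$$
and pull $\a$ back to $X$. Then $\pi_1(X)=\G$.

\begin{lemma}
Let $\g$ have cyclically reduced length $n$. If $n$ is even, then $l(\g)=n$. If $n$ is odd and large, then
$$l(\g)=n+\frac1{2\big(n+|\modsym{\g}{\a}|+O(1)\big)} .$$
\end{lemma}
\begin{proof}
As $\rho$ is $1$-Lipschitz, $l(\g)\ge n$. For even $n$ the periodic orbit of $\g$ in $\mathcal K$ lifts to a closed curve of length $n$.

Let $n$ be odd, so that a loop must travel a distance at least $1$ in the sphere. We may follow the orbit of $\g$, or that of $\g^{-1}$ backwards. On these $W=\int\omega\,ds$ equals $n\pm\modsym{\g}{\a}$. Moving in the sphere with speed $\omega/W$ gives a loop of length $\int\sqrt{1+\omega/W^2}\,ds\le n+1/(2W)$. This is the upper bound.

Let $c$ be the projection to $X_0$ of a shortest loop, parametrized by arc length. Its length is $L=n+O(1/n)$. On every subarc, the displacement of the lift of $\rho\circ c$ to the universal cover of $\mathcal G$ falls short of the length by at most $L-n$. So $c$ stays in $U_1$. Divide $c$ into arcs of length about a small constant. On one arc, or two consecutive ones, the displacement equals $|\int dt|$. Hence $\int dt$ has the same sign on all arcs, and $|\int_cdt|\ge n$. For that sign,
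$$\int|\dot c\mp\nabla t|^2\,ds\le2(L-n)=O(1/n).$$
By the Cauchy--Schwarz inequality, $W=\int_c\omega\,ds=n\pm\modsym{\g}{\a}+O(1)$. Let $dy$ be the length element in the sphere. We have
$$\sqrt{ds^2+\omega^{-1}dy^2}\ge\sqrt{1-\omega/W^2}\,ds+dy/W .$$
So the loop has length at least $n+1/(2W)-O(n^{-3})$. This is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For large $n$ the function $D$ is constant on $[n+\frac14,n+\frac34]$, so it tends to zero there by Theorem \ref{main}(i). There are $\sim3^n/n$ classes of cyclically reduced length $n$, and $\sim3^n/(2n)$ shorter ones. It follows that $\modsym{\g}{\a}/\sqrt n$ tends in law to $\sigma\mathcal N$ on each of these two families.

For odd $n$ put $x_n=n+1/(2(n+\sqrt n))$. The classes with $l(\g)\le x_n$ are all the shorter ones, together with those of length $n$ for which $|\modsym{\g}{\a}|\ge\sqrt n+O(1)$. Among them, the proportion with $|[\g,\a]|\le1/(2\sigma)$ tends to
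$$\frac{\P(|\sigma\mathcal N|\le1/2)}{1+2\,\P(|\sigma\mathcal N|>1)} .$$
This is less than the Gaussian value, so $D(x_n)$ does not tend to zero.
\end{proof}

\end{document}
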